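# Tempered fractional processes: optimal estimation and testing over the whole range of the tempering parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tempered fractional Brownian motion (tfBm) and related models have spectra of the form $(\lambda^2+x^2)^{-\alpha}$ near the origin. We determine how accurately the tempering parameter can be recovered from $n$ observations, for every $\lambda\in[0,1]$. The exponent $\alpha$ is unknown, the spectrum may contain an unknown factor of smoothness $\beta$, and the driving noise may be non-Gaussian and dependent. The minimax error is of order $n^{-1}+(\lambda/n)^{1/2}+\lambda^{1+\beta}$, and a multiscale likelihood estimator attains it without knowledge of $\beta$. When $\lambda=o(n^{-1/(2\beta+1)})$, the nuisance components cost nothing to first order. We obtain the limit laws in every regime of $n\lambda$, confidence sets with asymptotically exact coverage uniformly down to $\lambda=0$, and tests that reach the Neyman–Pearson bound for a continuously observed Gaussian path with known exponent and scale. In particular, tfBm can be consistently distinguished from fractional Brownian motion if and only if $n\lambda\to\infty$.

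## 1 Introduction

A *tempered fractional Brownian motion* with Hurst parameter $H>0$ and tempering parameter $\lambda>0$ is a centered Gaussian process with stationary increments whose spectral density is proportional to
$$(\lambda^2+x^2)^{-\alpha},\qquad \alpha=H+1/2 \tag{1.1}$$
(Meerschaert and Sabzikar (2013)). For $\lambda=0$ and $H<1$, it is fractional Brownian motion (fBm). The same shape appears in the Matérn covariance, in ARTFIMA time series and in models of turbulence. In each case, $1/\lambda$ is the scale at which power law behavior ends.

Boniece, Didier and Sabzikar (2018) gave the first estimator for tfBm and a wavelet test of fBm against tfBm. Their theory keeps $\lambda$ fixed and assumes that the Gaussian model is exact. They raised the question of which values of $\lambda$ are estimable at a given sample size, and studied it by simulation. In this paper, we answer that question with matching upper and lower bounds. We only require (1.1) near the origin, up to a factor $\exp O(|x|^\beta)$, and we do not require Gaussian data. The answer is as follows.

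| Range | Optimal inference on $\lambda$ |
|---|---|
| $n\lambda\to0$ | No test of $\lambda=0$ has nontrivial power. |
| $n\lambda\to c\in(0,\infty)$ | The error has order $1/n$. The limit experiment is a continuous Gaussian record with known $\alpha$ and scale. |
| $1/n\ll\lambda\ll n^{-1/(2\beta+1)}$ | The error is asymptotically normal with variance $2\lambda/(\alpha^2n)$. |
| $\lambda\gtrsim n^{-1/(2\beta+1)}$ | The error has order $\lambda^{1+\beta}$. For exact tfBm, it remains $(\lambda/n)^{1/2}$. |

The regime is unknown in practice, so we also construct procedures that are valid uniformly across regimes.

Other work on inference for tempered models also fixes $\lambda$ (Sabzikar, McLeod and Meerschaert (2019), Macioszek et al. (2025), El Omari and Nadarajah (2026)). Sabzikar and Surgailis (2018a) identified the three regimes of $n\lambda$ for partial sums, and Mosaferi and Kaiser (2021) point to the difficulty of estimating a $\lambda$ that varies with $n$.

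For a Gaussian Matérn process on a bounded interval, the range is not consistently estimable (Zhang (2004)). With known smoothness, its posterior is studied by Li (2022), and Castruccio (2026) shows that its maximum likelihood estimator has a random limit. That paper and Simas and Wallin (2026) also treat efficient estimation of smoothness and scale. Our concern is the range itself, uniformly over sampling regimes and under an unknown short-memory component.

The cases $\alpha=1$ and $\alpha=-1$, with $\alpha$ known, are the classical autoregressive and moving average near-unit-root problems (Elliott et al. (1996), Davis and Dunsmuir (1996), Elliott (1999), Mikusheva (2007)). From that literature we borrow point-optimal tests, the grid bootstrap of Hansen (1999), and the use of a Gaussian likelihood for low-frequency averages (Müller and Watson (2008)). At $\lambda=0$, our rate for $\alpha$ is that of Giraitis et al. (1997).

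The main obstacle is that the covariance matrices have unbounded relative condition numbers as $\lambda$ and $\alpha$ vary. We handle this with two-sided bounds on the Fisher–Rao distance and a truncation of the relative precision matrix. Together they localize the likelihood using only moment bounds.

Section 2 introduces the models, Section 3 states the results, and Section 4 lists what remains open. The proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Models

We observe $X_0,\dots,X_n$ and write $\Delta X_t=X_{t+1}-X_t$. A spectral density $F$ corresponds to the autocovariances $(2\pi)^{-1}\int_{-\pi}^\pi e^{iky}F(y)dy$.

Fix an interval $\mathcal A=[\alpha_-,\alpha_+]$ that does not contain $0$, and integers $N,q\ge0$ such that
$$\alpha_+<N+1/2,\qquad 2q+2\alpha_->1 .$$
The integer $N$ acts as a number of vanishing moments. For $\theta=(s,\alpha,\kappa)\in\Xi=\mathbb R\times\mathcal A\times[0,4]$, put
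$$W_\theta(y)=\frac{e^s\,(2\sin (y/2))^{2N+2q}}{y^{2q}(\kappa^2+y^2)^{\alpha}},\qquad F_\theta(y)=\sum_{l\in\mathbb Z}W_\theta(y+2\pi l),\qquad \Gamma_\theta=\log\frac{F_\theta}{(2\sin(y/2))^{2N}}. \tag{2.1}$$

In the **exact model**, $\Delta^NX$ is a centered stationary Gaussian sequence with spectral density $F_{(s,\alpha,\lambda)}$, $\lambda\in[0,1]$. Sampled tfBm is the case $q=0$, $\alpha=H+1/2$, and $N=1$ suffices when $H<1$. The increments of tfBm of the second kind (Sabzikar and Surgailis (2018b)) are the case $q=1$, $\alpha=H-1/2$.

For $0<\beta\le2$, the **semiparametric model** $\mathcal M_\beta$ consists of the processes with $\Delta^NX_t=\sum_{j\in\mathbb Z}a_j\xi_{t-j}$, where
$$\Big|\sum_ja_je^{ijx}\Big|^2=\frac{(2\sin (x/2))^{2N}}{(\lambda^2+x^2)^{\alpha}}\,e^{s+g(x)},\qquad |g(x)|\le C_g|x|^\beta,\quad |x|\le\pi, \tag{2.2}$$
for some $s\in\mathbb R$, $\alpha\in\mathcal A$ and $\lambda\in[0,1]$. The noise $\xi$ is strictly stationary, centered and uncorrelated, has unit variance, and satisfies
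$$\sum_{t_2,\dots,t_k}|\operatorname{cum}(\xi_0,\xi_{t_2},\dots,\xi_{t_k})|\le C_k,\qquad k\ge3. \tag{2.3}$$
The constants $C_g>0$ and $C_k$ are fixed. When working in $\mathcal M_\beta$, we choose $q$ so that $2q+2\alpha_->3$.

For large $C_g$, the class $\mathcal M_\beta$ contains the exact model, by (A.1) below. It contains sampled tfBm if $\beta\le2H+1$. It also contains ARTFIMA processes with $d=\alpha$, noise satisfying (2.3), and ARMA roots bounded away from the unit circle.

### 2.2 Multiscale analysis

For an integer $b\ge1$, let $\Delta_bX_t=X_{t+b}-X_t$ and $\mathsf S_bX_t=b^{-1}(X_t+\dots+X_{t+b-1})$. The coefficients at scale $b$ are
$$Z_k=\Delta_b^N\mathsf S_b^qX_{kb},\qquad 0\le k<m,\qquad m=m_b=\lfloor n/b\rfloor+1-N-q .$$
For tfBm with $H<1$ and $(N,q,b)=(1,0,1)$, the vector $Z$ consists of all the increments. We write $T(F)$ for the $m\times m$ Toeplitz matrix of $F$, and $\Sigma_\theta=T(F_\theta)$.

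### 2.3 Limiting objects

For $\kappa>0$, let
$$I(\alpha,\kappa)=\frac1{4\pi}\int_{-\pi}^\pi\psi\psi^\top dy,\qquad \psi=(1,\ \partial_\alpha\Gamma_\theta,\ \sqrt\kappa\,\partial_\kappa\Gamma_\theta)^\top .$$
By Lemma A.1, $I$ extends continuously to $\kappa=0$ and is always positive definite. At $\kappa=0$, we have $I_{13}=I_{23}=0$ and $I_{33}=\alpha^2/2$.

For $c\ge0$, let $w_c(x)=x^{2N}(c^2+x^2)^{-\alpha}$. The *continuous record* $Q_{\alpha,c}$ is the law of the centered Gaussian process that is linear in $\varphi\in C_c^\infty(0,1)$ and has variance $\int_{\mathbb R}|\hat\varphi|^2w_c$. For $N=1$ and $\alpha=H+1/2$, this amounts to observing a whole tfBm path on $[0,1]$. For fixed $\alpha$, these laws are mutually equivalent (Lemma A.7).

## 3 Main results

### 3.1 Estimation

**Definition.** At scale $b$, let $(\hat s_b,\hat\alpha_b,\hat\kappa_b)$ maximize
$$\ell(\theta)=-\tfrac12\log\det\Sigma_\theta-\tfrac12Z^\top\Sigma_\theta^{-1}Z$$
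over $\Xi$. Put
$$\hat\lambda_b=\hat\kappa_b/b,\qquad \bar\ell(\lambda)=\max_{s,\alpha}\ell(s,\alpha,b\lambda),\qquad \Lambda(\lambda)=2\{\max_\Xi\ell-\bar\ell(\lambda)\}.$$
Given constants $b_0,m_0$, let $\mathcal B$ be the set of powers of two $b\ge b_0$ with $m_b\ge m_0$. Let $\hat b$ be the smallest $b\in\mathcal B$ with $\hat\kappa_b\ge1$, or $\max\mathcal B$ if there is none. Let $b_*$ be the largest element of $\mathcal B$ not exceeding $n^{1/(2\beta+1)}$. Define
$$\tilde\lambda=\hat\lambda_{\hat b},\qquad\tilde\alpha=\hat\alpha_{\hat b\wedge b_*}.$$

Thus we move to coarser scales until the fitted crossover is reached. The estimator $\tilde\lambda$ does not use $\beta$.

**Theorem 3.1 (minimax rates).** *Set*
$$r_n(\lambda)=\frac1n+\sqrt{\frac\lambda n}+\lambda^{1+\beta},\qquad r_n'(\lambda)=n^{-\beta/(2\beta+1)}+\lambda^\beta .$$

*(i) Fix $\beta_0\in(0,2]$. There are $b_0,m_0$ with the following property. For every $\beta\in[\beta_0,2]$ and $p\ge1$, there is $C$ such that, for all large $n$ and all processes in $\mathcal M_\beta$,*
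$$\|\tilde\lambda-\lambda\|_{L^p}\le Cr_n(\lambda),\qquad\|\tilde\alpha-\alpha\|_{L^p}\le Cr_n'(\lambda).$$

*(ii) There is $a>0$ with the following property. For all large $n$, every $\lambda_0\in[0,1/4]$ and every estimator of $\lambda$, some Gaussian process in $\mathcal M_\beta$ with $\lambda\in[\lambda_0,2\lambda_0+2/n]$ makes the error at least $ar_n(\lambda_0)$ with probability at least $a$. The same holds for estimators of $\alpha$, with $r_n'$ in place of $r_n$.*

For sharp constants, we use a deterministic scale in one of two settings:

- **(I)** the exact model, with $b=1$;
- **(II)** the model $\mathcal M_\beta$, with $n^{1/(2\beta+1)}\ll b\ll n$.

In both, $\lambda$ ranges over $[0,1/b]$ and $\alpha$ ranges over a compact subset of the interior of $\mathcal A$.

**Theorem 3.2 (limit laws).** *In setting (I) or (II), take any sequence of processes with $\alpha_n\to\alpha$, $b\lambda_n\to\kappa$ and $n\lambda_n\to c\in[0,\infty]$. Write $I=I(\alpha,\kappa)$.*

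*(i) $\sqrt m(\hat\alpha_b-\alpha_n)\to\mathcal N(0,(I^{-1})_{22})$ in distribution.*

*(ii) If $c=\infty$, then $\Lambda(\lambda_n)\to\chi_1^2$ and*
$$\sqrt{n/\lambda_n}\,(\hat\lambda_b-\lambda_n)\to\mathcal N(0,(I^{-1})_{33})$$
*in distribution. The variance is $2/\alpha^2$ when $\kappa=0$. In setting (I), the model is locally asymptotically normal with information $I$.*

*(iii) If $c<\infty$, the process $c'\mapsto\bar\ell(c'/n)-\bar\ell(\lambda_n)$ converges in distribution, locally uniformly on $[0,\infty)$, to*
$$L(c')=\log\frac{dQ_{\alpha,c'}}{dQ_{\alpha,c}}\quad\text{under }Q_{\alpha,c}.$$
*Almost surely $L$ has a unique maximizer $\hat c$, and $(n\hat\lambda_b,\Lambda(\lambda_n))\to(\hat c,2L(\hat c))$ in distribution.*

**Remark 3.1.** By (ii) and the local asymptotic minimax theorem (van der Vaart (1998), chapter 8), the variance $2/\alpha^2$ is optimal in the exact model even when $s$ and $\alpha$ are known. If $1/n\ll\lambda_n\ll n^{-1/(2\beta+1)}$, one can choose $b$ in setting (II) with $b\lambda_n\to0$, so this bound is attained over $\mathcal M_\beta$. By Theorem 3.1(ii), not even the rate can be attained when $\lambda_n\gg n^{-1/(2\beta+1)}$. For tfBm, the optimal relative standard error as $\lambda\to0$ and $n\lambda\to\infty$ is
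$$\frac{2\sqrt2}{(2H+1)\sqrt{n\lambda}} .$$

### 3.2 Confidence sets and testing

Fix a level $0<\epsilon\le0.05$. Let $z(\alpha,\kappa)$ be the $(1-\epsilon)$-quantile of $\Lambda(\kappa/b)$ when $Z\sim\mathcal N(0,\Sigma_{(0,\alpha,\kappa)})$. Define
$$\mathcal C=\{\lambda\in[0,1/b]:\ \Lambda(\lambda)\le z(\hat\alpha_b,b\lambda)\}.$$
Let $\pi_\epsilon(\alpha,c)$ be the power of the level $\epsilon$ Neyman–Pearson test of $Q_{\alpha,0}$ against $Q_{\alpha,c}$.

**Theorem 3.3.** *(i) Uniformly over all processes in setting (I) or (II),*
$$P(\lambda\in\mathcal C)\to1-\epsilon,\qquad\sup_{\lambda'\in\mathcal C}|\lambda'-\lambda|=O_P\big(1/n+\sqrt{\lambda/n}\big).$$
*In particular, the test that rejects $\lambda=0$ when $0\notin\mathcal C$ has asymptotic level $\epsilon$, and its power tends to one whenever $n\lambda\to\infty$.*

*(ii) In setting (I), every level $\epsilon$ test of $\lambda=0$ based on $Z$ has power at most $\pi_\epsilon(\alpha,n\lambda)$. This holds for every $n$, even if $s$ and $\alpha$ are known. The function $\pi_\epsilon(\alpha,\cdot)$ is continuous, equals $\epsilon$ at $0$, and is everywhere less than $1$.*

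*(iii) Fix $\bar c>0$. In setting (I) or (II), reject $\lambda=0$ when $\bar\ell(\bar c/n)-\bar\ell(0)$ exceeds its $(1-\epsilon)$-quantile under $\mathcal N(0,\Sigma_{(0,\hat\alpha_b,0)})$. This test has asymptotic level $\epsilon$, and its power tends to $\pi_\epsilon(\alpha,\bar c)$ when $n\lambda\to\bar c$.*

**Remark 3.2.** For $H\in(0,1)$, parts (i) and (ii) show that fBm can be consistently tested against tfBm exactly when $n\lambda\to\infty$. In (iii), $m$ may grow arbitrarily slowly. For example, $b\approx n/\log n$ works for every $\beta$. After $O(n)$ filtering operations, the test then involves only matrices of order about $\log n$.

## 4 Conclusion

The information about a small tempering parameter is governed by $n\lambda$. Below the threshold $n^{-1/(2\beta+1)}$, none of it is lost to an unknown exponent or unknown short-range dynamics. Above the threshold, those dynamics determine the attainable accuracy.

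Several questions remain. The noise is assumed to have all moments, which excludes tempered fractional stable motions. Efficiency is measured against Gaussian bounds, and the sharp constants concern procedures that use only $N$th differences. The estimator $\tilde\alpha$, unlike $\tilde\lambda$, requires $\beta$. Finite sample performance has not been studied here.

## A Proofs and auxiliary results

Constants, including those in $\lesssim$ and $\asymp$, do not depend on $n$, $m$, $b$ or the process. We assume $m$ exceeds a fixed constant. For matrices, $\|\cdot\|_p$ is the Schatten norm. For functions, $\|\cdot\|$ is the norm of $L^2([-\pi,\pi],dy/2\pi)$.

Fix $0<\gamma<1/2$ with $\gamma\le2N+1-2\alpha_+$. For $0<|y|\le\pi$, put $r=(\kappa^2+y^2)^{1/2}$ and $\omega=1+|\log r|$. Separating the term $l=0$ in (2.1) gives
$$\Gamma_\theta=s-2\alpha\log r+2q\log\frac{\sin(y/2)}{y/2}+\log(1+y^{2q}r^{2\alpha}E), \tag{A.1}$$
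where $E$ is a smooth positive function of $(y,\alpha,\kappa^2)$, even in $y$. Since $2q+2\alpha_->1$, differentiation gives
$$\begin{gathered}|\partial_\alpha\Gamma|+|\partial^2_\alpha\Gamma|\lesssim\omega,\qquad|\partial_y\Gamma|+|\partial_y\partial_\alpha\Gamma|\lesssim r^{-1},\qquad|\partial_\kappa^2\Gamma|\lesssim r^{-2},\\ |\partial_\kappa\Gamma|+|\partial_\alpha\partial_\kappa\Gamma|+r|\partial_y\partial_\kappa\Gamma|\lesssim\kappa r^{-2},\end{gathered} \tag{A.2}$$
$$\partial_\kappa\Gamma=-2\alpha\kappa r^{-2}+O(\kappa/r). \tag{A.3}$$

For positive definite matrices, let $d(\Sigma,\Sigma')=\|\log(\Sigma^{-1/2}\Sigma'\Sigma^{-1/2})\|_2$. This is the Riemannian distance for the line element $\|\Sigma^{-1/2}\,d\Sigma\,\Sigma^{-1/2}\|_2$. It is invariant under congruence and inversion, and it dominates $\|\log\Sigma-\log\Sigma'\|_2$ (Bhatia (2007), Section 6.1).

### A.1 Estimation: rates

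**Lemma A.1.** *Fix $s_*<\infty$. For $\theta,\theta'\in\Xi$ with $|s-s'|\le s_*$,*
$$\int_{-\pi}^\pi 1\wedge(\Gamma_\theta-\Gamma_{\theta'})^2\,dy\gtrsim(s-s')^2+(\alpha-\alpha')^2+(\sqrt\kappa-\sqrt{\kappa'})^2. \tag{A.4}$$
*Moreover, $I(\alpha,\kappa)$ has the properties stated in Section 2.3.*

*Proof.* We first show that periodization loses no information. Let $v$ be $y^{-2q}$ times a linear combination of functions $(\kappa^2+y^2)^{-a}$ and $(\kappa^2+y^2)^{-a}\log(\kappa^2+y^2)$, with various $\kappa\ge0$ and $a\ge\alpha_-$. Then $v$ is even and holomorphic off the imaginary axis. It is $O(|y|^{-1-\tau})$ on $|\operatorname{Re}y|\ge1$ for some $\tau>0$.

Suppose $\sum_lv(y+2\pi l)$ vanishes on a subinterval of $(0,2\pi)$. Then $v(y)=-\sum_{l\ne0}v(y+2\pi l)$ for $0<|\operatorname{Re}y|<2\pi$. The right side is holomorphic across the imaginary axis and bounded on $|\operatorname{Re}y|\le\pi$. So $v$ extends to a bounded entire function, and $v=0$.

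Since $\alpha\neq0$, it follows that $\theta\mapsto\Gamma_\theta$ is injective. It also follows that $1,\partial_\alpha\Gamma,\partial_\kappa\Gamma$ are linearly independent on every interval when $\kappa>0$, and that $1,\partial_\alpha\Gamma$ are when $\kappa=0$. As $\kappa\to0$, (A.2) and (A.3) give
$$\int\psi_3^2\to2\pi\alpha^2,\qquad\int\omega|\psi_3|\lesssim\sqrt\kappa\log(1/\kappa)\to0 .$$
With dominated convergence for the remaining entries, this proves the claims about $I$.

If (A.4) fails, there are pairs $\theta_j,\theta_j'$ for which the right side is $e_j^2>0$ and the left side is $o(e_j^2)$. We may assume that $s_j'=0$ and that both sequences converge. Injectivity forces a common limit, and linear independence forces this limit to have $\kappa=0$.

On $[1,2]$, the function $\Gamma$ is smooth in $(s,\alpha,\kappa^2)$, and $\kappa_j^2-\kappa_j'^2=o(e_j)$. Linear independence there gives $|s_j-s_j'|+|\alpha_j-\alpha_j'|=o(e_j)$. Replacing $(s_j',\alpha_j')$ by $(s_j,\alpha_j)$ therefore changes $\Gamma_{\theta_j'}$ by $o(e_j)$ in $L^2$, by (A.2). Make this replacement, and say $\kappa_j'<\kappa_j$.

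On $[\kappa_j,2\kappa_j]$, integrating (A.3) gives $|\Gamma_{\theta_j}-\Gamma_{\theta_j'}|\gtrsim1-\kappa_j'/\kappa_j$. The left side of (A.4) is then at least a constant times $(\kappa_j-\kappa_j')^2/\kappa_j\ge(\sqrt{\kappa_j}-\sqrt{\kappa_j'})^2\sim e_j^2$, a contradiction. $\square$

Let $\mathcal P$ be the space of polynomials in $e^{iy}$ of degree less than $m$. The matrix
$$A_F(h)=T(F)^{-1/2}T(hF)T(F)^{-1/2}$$
represents multiplication by $h$, compressed to $\mathcal P\subset L^2(F\,dy/2\pi)$. The next lemma rests on a Christoffel function bound of the kind known for doubling weights (Mastroianni and Totik (2000)).

**Lemma A.2.** *Suppose $F\asymp e^sy^{2N}r^{-2\alpha}$ for some $\theta\in\Xi$. For real $h$ and $p\ge1$,*
$$\|A_F(h)\|_p^p\lesssim m\int_{-\pi}^\pi|h|^p\{1+(mr)^{\gamma-1}\}\,dy .$$

*Proof.* Let $\bar F(y)$ be the value of $e^sy^{2N}r^{-2\alpha}$ at the point $|y|\vee m^{-1}$. Measuring distances on the circle, we have, for a fixed $J$,
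$$\bar F(y)\lesssim(1+m|y-y'|)^J\bar F(y'),\qquad F/\bar F\lesssim1+(mr)^{\gamma-1}. \tag{A.5}$$
For the second bound, note that $F/\bar F$ is bounded unless $|y|,\kappa<1/m$, in which case it is $O((mr)^{2N-2\alpha})$.

Take $\chi\in C_c^\infty(\mathbb R)$ equal to one on $[0,1]$. The kernel $\sum_k\chi(k/m)e^{iky}$ reproduces $\mathcal P$ and is $O(m(1+m|y|)^{-J'})$ for every $J'$. By Cauchy–Schwarz and (A.5),
$$|f(y)|^2\bar F(y)\lesssim m\int|f|^2\bar F,\qquad f\in\mathcal P.$$
Hence, for a small fixed $\tau$, the set $|y|<\tau/m$ carries at most half of $\int|f|^2\bar F$. Off this set, $\bar F\lesssim F$. Thus $|f(y)|^2\bar F(y)\lesssim m\int|f|^2F$, and every orthonormal basis $(f_i)$ of $\mathcal P$ satisfies
$$\sum_i|f_i(y)|^2\lesssim m/\bar F(y). \tag{A.6}$$
Choose an eigenbasis of the compression. By Jensen's inequality, the $p$th absolute power of its $i$th eigenvalue is at most $\int|h|^p|f_i|^2F\,dy/2\pi$. Sum over $i$ and use (A.5) and (A.6). $\square$

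Introduce the coordinates
$$t(\theta)=(\sqrt m\,s,\ \sqrt m\,\alpha,\ u(m\kappa)),\qquad u(c)=c^\gamma+c^{1/2}.$$

**Lemma A.3.** *Let $\mu_i$ be the eigenvalues of $\Sigma_\theta^{-1}\Sigma_{\theta'}$, and let $\rho=|t(\theta)-t(\theta')|$. Then $d(\Sigma_\theta,\Sigma_{\theta'})\lesssim\rho$. If $|s-s'|\le s_*$, then also*
$$\sum_i1\wedge\log^2\mu_i\ge\rho^2/C-C .$$

*Proof.* Write $A=A_{F_\theta}$, $c=m\kappa$ and $x=my$. Lemma A.2 gives $\|A(1)\|_2+\|A(\partial_\alpha\Gamma)\|_2\lesssim\sqrt m$. Since $|\partial_c\Gamma|\lesssim c/(c^2+x^2)$, it also gives
$$\|A(\partial_c\Gamma)\|_1\lesssim1+c^{\gamma-1}\quad(c>0),\qquad\|A(\partial_c\Gamma)\|_2\lesssim c^{-1/2}\quad(c\ge1). \tag{A.7}$$
Thus $\|A(\partial_c\Gamma)\|_2\lesssim u'(c)$. Integrating along a segment in the coordinates $t$ proves the upper bound.

For the lower bound, put $F=F_\theta+F_{\theta'}$ and $h=\tanh\{(\Gamma_{\theta'}-\Gamma_\theta)/2\}$. The eigenvalues of $B=A_F(h)$ are $\tanh(\frac12\log\mu_i)$. Let $y_j=\pi j/m$ for $1\le j\le m$. The function $h$ is even and bounded, and $|yh'(y)|\lesssim1$. Therefore
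$$|h(y)-h(y_j)|\lesssim m|y-y_j|/j. \tag{A.8}$$

Fix a nonzero $\chi\ge0$ in $C_c^\infty(0,1)$. Let $f_j$ be $\sum_k\chi(k/m)e^{ik(y-y_j)}$, normalized in $L^2(F\,dy/2\pi)$. Before normalization, its modulus is of order $m$ on $|y-y_j|\le1/m$. Applying (A.5) to both summands of $F$ gives
$$|f_j(y)|^2F(y)\lesssim m(1+m|y-y_j|)^{-8}\{1+(m|y|)^{\gamma-1}\}.$$
It follows that $|\langle f_j,f_k\rangle|\lesssim(1+|j-k|)^{-2}$, so the Gram matrix has bounded norm. By (A.8), it also follows that $\langle Bf_j,f_j\rangle=h(y_j)+O(1/j)$. Using (A.8) once more,
$$m\int h^2\lesssim1+\sum_jh(y_j)^2\lesssim1+\sum_j|\langle Bf_j,f_j\rangle|^2\lesssim1+\|B\|_2^2 .$$
Conclude with (A.4) and the inequality $|u(c)-u(c')|\le1+2|\sqrt c-\sqrt{c'}|$. $\square$

We next compare the coefficients $Z$ with the exact model. For $b\lambda\le4$, put
$$\theta_0=(s_0,\alpha,\kappa_0)=(s+(2\alpha-1)\log b,\ \alpha,\ b\lambda),\qquad\Sigma_0=\Sigma_{\theta_0},\qquad\zeta=\Sigma_0^{-1/2}Z,$$
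and let $M=\operatorname{Cov}\zeta$. Let $\delta=\sqrt m\,b^{-\beta}$ in $\mathcal M_\beta$. In setting (I), $\zeta$ is standard Gaussian, and we let $\delta=0$.

**Lemma A.4.** *The eigenvalues of $M$ lie in $[1/C,C]$, and $\|M-\mathrm{Id}\|_2\lesssim\delta$. For symmetric $D$ and every $p$,*
$$\|\zeta^\top D\zeta-\operatorname{tr}DM\|_{L^p}\lesssim\|D\|_2. \tag{A.9}$$
*In setting (II), if $\|D_i\|_2\lesssim1$, each joint cumulant of the variables $\zeta^\top D_i\zeta-\operatorname{tr}D_i$ differs by $o(1)$ from its value for a standard Gaussian $\zeta$.*

*Proof.* Only $\mathcal M_\beta$ needs attention. Substituting $y=bx$ in (2.2) shows that the spectral density $F^*$ of $Z$ is the periodization of
$$W^*(y)=W_{\theta_0}(y)\,e^{g(y/b)}\Big(\frac{y}{2b\sin(y/2b)}\Big)^{2q}1_{\{|y|\le\pi b\}} .$$
The ratio $W^*/W_{\theta_0}$ is bounded, is bounded below on $[-\pi,\pi]$, and equals $1+O(|y/b|^\beta)$ on $\mathbb R$. Since $2q+2\alpha_->3$,
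$$\sum_l(1+|l|)^2W_{\theta_0}(y+2\pi l)\lesssim W_{\theta_0}(y),\qquad|y|\le\pi. \tag{A.10}$$
Hence $|\log(F^*/F_{\theta_0})|\lesssim b^{-\beta}$, which gives the claims on $M$.

Write $\zeta=U\xi$, where $U$ has columns $U_t$, $t\in\mathbb Z$, and $UU^\top=M$. For a unit vector $v$, let $f\in\mathcal P$ have coefficient vector $\Sigma_0^{-1/2}v$. Put $\beta'=\beta\wedge\frac12$. Fourier inversion, Cauchy–Schwarz and (A.10) give
$$|v^\top U_t|^2\lesssim\frac1b\Big(\int_{\mathbb R}|f|\sqrt{W^*}\Big)^2\le\frac1b\int_{\mathbb R}|f|^2W^*(1+|y|)^{\beta'}dy\int_{-\pi b}^{\pi b}\frac{dy}{(1+|y|)^{\beta'}}\lesssim b^{-\beta'}.$$
So $|U_t|^2\lesssim b^{-\beta'}$. If $\|D\|_2\lesssim1$, the matrix $U^\top DU$ has bounded Hilbert–Schmidt norm, and each of its rows has $\ell^2$ norm $O(b^{-\beta'/2})$. The same is true of each diagonal, because $\sum_t(U_{t+j}^\top DU_t)^2\lesssim b^{-\beta'}\|DU\|_2^2$.

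The joint cumulant of $k\ge2$ forms $\xi^\top U^\top D_iU\xi$ is a sum over the indecomposable partitions of their $2k$ time indices into blocks of size at least two (Brillinger (1981), Theorem 2.3.2). Regard the blocks as vertices and the matrices as edges of a connected multigraph, with loops allowed. Fix the lags within each block; by (2.3), they carry summable weights.

One index per vertex remains, and by connectedness it occurs in at least two factors. For two or more factors, $\sum_t\prod_e|f_e(t)|\le\prod_e\|f_e\|_{\ell^2}$. Summing out the indices in turn therefore bounds the term by the product of the $\ell^2$ norms of its factors, which is $O(1)$. This proves (A.9). The same bound justifies passing from finite to infinite sums.

Partitions into pairs give the cumulant for a $\mathcal N(0,M)$ vector. Any other partition has either a loop or a vertex on at least three distinct edges. In the first case, the diagonal bound gives a factor $b^{-\beta'/2}$. In the second, sum over that vertex last and bound one row norm by $Cb^{-\beta'/2}$. Finally, replacing $M$ by $\mathrm{Id}$ changes each cumulant, including the mean, by $O(\delta)=o(1)$. $\square$

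From now on, write $\Psi(\theta)=2\{\ell(\theta_0)-\ell(\theta)\}$ and $t=t(\theta)-t(\theta_0)$.

**Proposition A.5.** *There are constants $s_*,C_1$ such that, for every $p$ and every $\varrho\ge C_1(1+\delta)$,*
$$P\Big(\inf_{|s-s_0|>s_*}\Psi\le m\Big)\lesssim m^{-p},\qquad P\Big(\inf_{|s-s_0|\le s_*,\ |t|\ge\varrho}\Psi\le\varrho^2/C_1\Big)\lesssim\varrho^{-p}. \tag{A.11}$$
*If $\delta\lesssim1$, then $\Psi$ is uniformly Lipschitz in $L^p$ on each bounded set of $t$, and hence tight there in the uniform norm.*

*Proof.* We may take $s_0=0$. All the densities $F_{(0,\alpha,\kappa)}$ lie between $|y|^C/C$ and $F^\circ=C|y|^{\gamma-1}$. The inequalities of Szegő and Hadamard state that
$$\int\log F\,\frac{dy}{2\pi}\le\frac1m\log\det T(F)\le\log\int F\,\frac{dy}{2\pi}.$$
So the log determinants for these densities and for $F^\circ$ are $O(m)$. The matrix $D=\Sigma_0^{1/2}T(F^\circ)^{-1}\Sigma_0^{1/2}$ satisfies $0\le D\le\mathrm{Id}$ and $\operatorname{tr}D\ge m(\det D)^{1/m}\gtrsim m$. By Lemma A.4, with probability $1-O(m^{-p})$ we have $\zeta^\top D\zeta\gtrsim m$ and $|\zeta|^2\lesssim m$. On this event, $\Psi(\theta)\ge m(s+e^{-s}/C-C)$ for all $\theta$. This gives the first bound for a large $s_*$.

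Now let $|s|\le s_*$. Put $R_\theta=\Sigma_0^{1/2}\Sigma_\theta^{-1}\Sigma_0^{1/2}$, with eigenvalues $\mu_i$, so that
$$\Psi=\zeta^\top(R_\theta-\mathrm{Id})\zeta-\log\det R_\theta.$$
For a constant $K\ge3$, let $D_\theta=(R_\theta\wedge K)-\mathrm{Id}$, where the minimum acts on eigenvalues. The function $x\mapsto e^x\wedge K$ is $K$-Lipschitz, and hence $K$-Lipschitz on symmetric matrices in Hilbert–Schmidt norm. By Lemma A.3,
$$\|D_\theta-D_{\theta'}\|_2\le K\|\log R_\theta-\log R_{\theta'}\|_2\le K\,d(\Sigma_\theta,\Sigma_{\theta'})\lesssim K|t-t'|. \tag{A.12}$$
With $Y(t)=\zeta^\top D_\theta\zeta-\operatorname{tr}D_\theta M$, we obtain
$$\Psi\ge\sum_i(\mu_i\wedge K-1-\log\mu_i)-CK\delta|t|+Y(t).$$
For every real $x$,
$$e^x\wedge K-1-x\ge\tfrac13(1\wedge x^2)-x^2/K.$$
Indeed, $e^x-1-x\ge\frac13(1\wedge x^2)$ and $K-2-x+x^2/K\ge0$. By both parts of Lemma A.3, the sum over $i$ is at least $|t|^2/C-C-C|t|^2/K$, with $C$ independent of $K$. Fix a large $K$, and then a large $C_1$. Then
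$$\Psi\ge2|t|^2/C_1+Y(t)\qquad\text{whenever }|t|\ge C_1(1+\delta).$$

By (A.9) and (A.12), $\|Y(t)-Y(t')\|_{L^p}\lesssim|t-t'|$. Also $Y(0)=0$. The domain of $t$ is a box, and we extend $Y$ to $\mathbb R^3$ by projecting onto it. Kolmogorov's continuity inequality gives $\|\sup_{|t|\le\varrho}|Y(t)|\|_{L^p}\lesssim\varrho$ for $p>3$. Markov's inequality, summed over the shells $2^j\varrho\le|t|<2^{j+1}\varrho$, proves the second bound.

On a bounded set of $t$, $\|\log R_\theta\|_2$ is bounded, so we can choose $K$ to make the truncation inactive. Then
$$\Psi=Y+\operatorname{tr}D_\theta(M-\mathrm{Id})+\operatorname{tr}(R_\theta-\mathrm{Id}-\log R_\theta),$$
and each term is Lipschitz by (A.12). $\square$

**Proof of Theorem 3.1.** (i) Let $\hat\rho_b=\sqrt m\,(|\hat\alpha_b-\alpha|+|\sqrt{\hat\kappa_b}-\sqrt{b\lambda}|)$. We have $\hat\rho_b\lesssim\sqrt m$, and $\Psi\le0$ at a maximizer of $\ell$. So for $b\lambda\le4$, (A.11) gives
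$$P(\hat\rho_b>\varrho)\lesssim\varrho^{-p}\quad\text{for }\varrho\ge2C_1(1+\delta),\qquad\|\hat\rho_b\|_{L^p}\lesssim1+\delta. \tag{A.13}$$
Every $\mathcal M_\beta$ with $\beta\ge\beta_0$ lies in $\mathcal M_{\beta_0}$ with constant $\pi^2C_g$. We can therefore fix $b_0,m_0$ so that $\varrho=\sqrt m/4$ is admissible in (A.13) for all $b\in\mathcal B$. Then, for every $p$,
$$P\big(|\sqrt{\hat\kappa_b}-\sqrt{b\lambda}|>1/4\big)\lesssim m_b^{-p},\qquad b\in\mathcal B,\ b\lambda\le4. \tag{A.14}$$

If $\lambda>1/b_0$, the claims hold because the estimators are bounded. Otherwise, let $b_1$ be the smallest $b\in\mathcal B$ with $b\lambda\ge2$, or $\max\mathcal B$ if there is none. Then $b_1\lambda<4$, $b_1\asymp n\wedge\lambda^{-1}$ and $m_{b_1}\asymp1+n\lambda$. Since $\sqrt{1/2}+1/4<1<\sqrt2-1/4$, (A.14) gives
$$P(\hat b=b)\lesssim m_b^{-p}\quad(b\le b_1/8),\qquad P(\hat b>b_1)\lesssim m_{b_1}^{-p}. \tag{A.15}$$
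On these events, $n|\tilde\lambda-\lambda|$ is $O(m_b)$ and $O(m_{b_1})$, respectively. As $p$ is arbitrary, they contribute $O(1)$ to every moment.

At the remaining scales $b_1/4$, $b_1/2$ and $b_1$, we have $\delta\lesssim1+\sqrt{n\lambda}\,\lambda^\beta$ and $n|\hat\lambda_b-\lambda|\lesssim\hat\rho_b^2+\hat\rho_b\sqrt{n\lambda}$. The bound for $\tilde\lambda$ follows from (A.13).

Let $b_2=b_1\wedge b_*$. By (A.15), $\hat b\wedge b_*\in\{b_2/4,b_2/2,b_2\}$ except with probability $O(m_{b_2}^{-p})$. At these scales, (A.13) gives $\|\hat\alpha_b-\alpha\|_{L^p}\lesssim m_{b_2}^{-1/2}+b_2^{-\beta}\lesssim r_n'(\lambda)$. This proves (i).

(ii) Take Gaussian noise and $X_0=\dots=X_{N-1}=0$, so that the data are $m=n+1-N$ differences. Fix $\alpha$ in the interior of $\mathcal A$. We compare the process with parameters $(\alpha,\lambda_0)$, $s=0$, $g=0$ with three alternatives. In each case, the covariance matrices are at bounded distance $d$, so the Kullback–Leibler divergence is bounded. Le Cam's two-point lemma then gives the claim. Below, $a$ is a small constant.

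First, change $\lambda_0$ to $\lambda'=\lambda_0+1/n+\sqrt{\lambda_0/n}$. The argument for (A.7) applies, and gives $d\lesssim u(m\lambda')-u(m\lambda_0)\lesssim1$.

Second, if $\lambda_0>0$, take $\lambda'=\lambda_0(1+a\lambda_0^\beta)$ and
$$s+g(x)=\alpha\log\frac{\lambda'^2+x^2}{\lambda_0^2+x^2},\qquad g(0)=0.$$
The law is unchanged, and $|g(x)|\lesssim a\lambda_0^\beta\{1\wedge(x/\lambda_0)^2\}\le a|x|^\beta$.

Third, let $\nu=\lambda_0\vee n^{-1/(2\beta+1)}$. Keep $\lambda_0$, and take $\alpha'=\alpha+a\nu^\beta$ and $s+g(x)=a\nu^\beta\log(\nu^2+x^2)$ with $g(0)=0$. Again $|g(x)|\lesssim a|x|^\beta$. The log ratio of the spectra is
$$h=a\nu^\beta\log\frac{\nu^2+x^2}{\lambda_0^2+x^2},$$
which vanishes if $\nu=\lambda_0$. Otherwise, $0\le h\le a\nu^\beta\log(1+\nu^2/x^2)$. Apply Lemma A.2 along the path that multiplies the spectrum by $e^{\tau h}$, $0\le\tau\le1$. This gives $d^2\lesssim n\nu^{2\beta+1}=1$. $\square$

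### A.2 Estimation: limit laws

The next lemma computes the information whenever $m\kappa\to\infty$, however slowly. Its proof uses the classical description of the angle between past and future by a Hankel operator.

**Lemma A.6.** *If $m\kappa$ is large enough, then for bounded real $h$,*
$$\big|\,\|A_{F_\theta}(h)\|_2-\|T(h)\|_2\big|\lesssim\kappa^{-1/2}\|h\|+\sup|h| .$$

*Proof.* Put $z=e^{iy}$ and $k=m+N$. Let $P_+$ be the projection of $L^2$ onto the Hardy space $H^2$. Let $\Pi_j$ be the projection onto polynomials of degree less than $j$. Let $G$ be the outer function with $|G|^2=e^{\Gamma_\theta}$, and put $\Upsilon=G/\bar G$. The argument of $\Upsilon$ is the conjugate function of $\Gamma_\theta$, so $\|\Upsilon'\|^2=\|\partial_y\Gamma_\theta\|^2\lesssim1/\kappa$.

The isometry $f\mapsto(1-z)^NGf$ identifies $A_{F_\theta}(h)$ with $PhP$, where $P$ projects onto a subspace of codimension $N$ in $G\,\Pi_kL^2$. The orthogonal complement of $G\,\Pi_kL^2$ is spanned by $(H^2)^\perp$ and $z^k\Upsilon H^2$. The projections $P_1,P_2$ onto these two spaces satisfy
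$$\|P_1P_2\|_2^2=\sum_{j>k}(j-k)|\hat\Upsilon_{-j}|^2\le\|\Upsilon'\|^2/k\le1/4 .$$
Let $\mathcal J$ be the addition map from the direct sum of the two spaces to $L^2$. Then $\mathcal J^*\mathcal J-\mathrm{Id}$ has operator norm at most $1/2$ and Hilbert–Schmidt norm at most $1$. Hence the projection $\mathcal J(\mathcal J^*\mathcal J)^{-1}\mathcal J^*$ onto their span differs from $\mathcal J\mathcal J^*=P_1+P_2$ by $O(1)$ in Hilbert–Schmidt norm. In that norm, therefore,
$$P=\Pi_m+z^k(P_+-\Upsilon P_+\bar\Upsilon)z^{-k}+O(1).$$
The kernel of the middle term has modulus $|\Upsilon(y)-\Upsilon(y')|/|e^{iy}-e^{iy'}|$. By Hardy's inequality, the integral of its square in $y'$ is $O(\|\Upsilon'\|^2)$, uniformly in $y$. Thus $\|h(P-\Pi_m)\|_2\lesssim\kappa^{-1/2}\|h\|+\sup|h|$. Finally, $\|PhP-\Pi_mh\Pi_m\|_2\le2\|h(P-\Pi_m)\|_2$. $\square$

**Lemma A.7.** *For fixed $\alpha$, the laws $Q_{\alpha,c}$ are mutually equivalent. Under the assumptions of Theorem 3.2(iii), the process $c'\mapsto\ell(s_0,\alpha_n,bc'/n)-\ell(\theta_0)$ converges in distribution, locally uniformly, to a continuous version of $L$. Almost surely, $L(c')\to-\infty$ as $c'\to\infty$.*

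*Proof.* Let $V\subset L^2(\mathbb R)$ be the closure of $\{\hat\varphi\sqrt{w_c}:\varphi\in C_c^\infty(0,1)\}$. Suppose $\varphi$ is a distribution supported in $[0,1]$ with $\hat\varphi\sqrt{w_c}\in L^2$. Then $\varphi$ lies in the Sobolev space of order $N-\alpha$, where it is a limit of elements of $C_c^\infty(0,1)$ (McLean (2000), Theorem 3.29). Their Fourier transforms converge locally uniformly, and hence also in $L^2(w_{c'})$ for every $c'$. In particular, $\hat\varphi\sqrt{w_c}\in V$.

Put $m'=m+N+q-1$. Let $w^m$ and $w'^m$ be the weights with exponent $\alpha_n$ and tempering parameters $m'\kappa_0\to c$ and $m'bc'/n\to c'$, respectively. Let $V_m$ consist of the functions
$$f(-x/m')\Big(\frac{1-e^{-ix/m'}}{ix/m'}\Big)^{N+q}\sqrt{w^m(x)},\qquad f\in\mathcal P.$$
Each equals $\hat\varphi\sqrt{w^m}$ for a spline $\varphi$ supported in $[0,1]$. Let $k_{m,x}$ be the reproducing kernel of $V_m$. By (2.1), the matrices $\Sigma_0^{-1/2}\Sigma_{(s_0,\alpha_n,bc'/n)}\Sigma_0^{-1/2}-\mathrm{Id}$ are simultaneously unitarily equivalent to the operators
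$$B_{m,c'}=\int_{\mathbb R}\Big(\frac{w'^m}{w^m}-1\Big)(x)\ k_{m,x}\otimes k_{m,x}\,dx \tag{A.16}$$
on $V_m$. We have $W_{\theta_0}(y+2\pi l)\lesssim\bar F(y)$ for $|y|\le\pi$ and $l\ne0$. Together with (A.6), this gives
$$\|k_{m,x}\|_{L^2}^2\lesssim w^m(x)\quad(|x|\le1),\qquad\|k_{m,x}\|_{L^2}^2\lesssim1\quad(|x|>1). \tag{A.17}$$

We need two facts about $V_m$.

*Approximation.* Given $\varphi\in C_c^\infty(0,1)$, let $f$ have coefficients $\varphi(k/m')/m'$. For large $m$, Poisson summation gives $f(-x/m')=\sum_j\hat\varphi(x+2\pi m'j)$. The corresponding element of $V_m$ converges to $\hat\varphi\sqrt{w_c}$ at each $x\ne0$. It also converges in $L^2$. Indeed, dominated convergence applies on $|x|\le\pi m'$, and the squared norm on the complement is $O(m^{-2q-2\alpha_-})$.

*Compactness.* Suppose $\hat\varphi_m\sqrt{w^m}\in V_m$ is bounded in $L^2$. By (A.17), the $\hat\varphi_m$ have a common polynomial bound. So a subsequence of $\varphi_m$ converges weakly, in a Sobolev space of negative order, to a distribution $\varphi$ supported in $[0,1]$. Along it, $\hat\varphi_m\sqrt{w^m}\to\hat\varphi\sqrt{w_c}$ pointwise off $0$ and weakly in $L^2$. The limit lies in $V$ by the first paragraph.

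Apply compactness to $k_{m,x}$, $x\neq0$. By approximation, each limit $k_x$ reproduces the value at $x$ of $\hat\varphi\sqrt{w_c}$ for every $\varphi\in C_c^\infty(0,1)$. Hence $k_x$ is unique. By the first paragraph, it also reproduces its own value. Thus $\|k_{m,x}\|^2_{L^2}=k_{m,x}(x)\to k_x(x)=\|k_x\|^2_{L^2}$, and $k_{m,x}\to k_x$ in norm.

By (A.17), the integrand in (A.16) has trace norm $O(|x|^{\gamma-1}\wedge x^{-2})$. So $B_{m,c'}$ converges in trace norm to an operator $B_{c'}$, and $\mathrm{Id}+B_{c'}$ is the covariance of $Q_{\alpha,c'}$ relative to $Q_{\alpha,c}$. By Lemma A.3, it is boundedly invertible. By (A.12), $D_{c'}=(\mathrm{Id}+B_{c'})^{-1}-\mathrm{Id}$ is locally Lipschitz in $u(c')$ in Hilbert–Schmidt norm. The Feldman–Hájek theorem now gives equivalence, with
$$L(c')=-\tfrac12\log\det(\mathrm{Id}+B_{c'})-\tfrac12\langle\zeta^\circ,D_{c'}\zeta^\circ\rangle. \tag{A.18}$$
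Here $\zeta^\circ=(\zeta_i^\circ)$ is a standard Gaussian sequence, giving coordinates in a real orthonormal basis $(e_i)$.

Joint cumulants of Gaussian quadratic forms are sums of traces of products, and they determine the law. So trace norm convergence and Lemma A.4 give convergence of the finite-dimensional distributions. Proposition A.5 gives tightness. Passing to the limit in (A.11) shows that $L(c')\to-\infty$. $\square$

**Lemma A.8.** *The process $L$ has almost surely a unique maximizer. The law of $\max L$ has no atom in $(0,\infty)$, and $P(\max L>0)\ge1/(2\pi^2)>0.05$.*

*Proof.* For $c'\ne c''$, the function $w_{c'}-w_{c''}$ has a strict constant sign off $0$. Hence $B_{c'}-B_{c''}$ is injective, and so is $D_{c'}-D_{c''}$. The Gaussian vector
$$\Phi(c',c'')=\big(\langle(D_{c'}-D_{c''})e_i,\zeta^\circ\rangle\big)_{i=1,2,3}$$
therefore has a bounded density, uniformly on compact sets off the diagonal. Its paths are locally Hölder of order $0.9$ in $(u(c'),u(c''))$.

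Cover such a compact set by $O(\tau^{-2})$ squares of side $\tau$ in these coordinates. The probability that $\Phi$ has a zero and has Hölder constant below a given bound is $O(\tau^{-2}\tau^{2.7})$. Letting $\tau\to0$ shows that $\Phi$ almost surely has no zero off the diagonal.

Let $L^*=\max_{[0,J]}L$ for an integer $J>c$. By (A.18), $L(c')$ is a quadratic polynomial in $\zeta_i^\circ$ whose coefficients are continuous in $c'$ and independent of $\zeta_i^\circ$. So $L^*$ is locally Lipschitz in $\zeta_i^\circ$, and by Fubini's theorem it is almost surely differentiable in that variable. The derivative then equals $-\langle D_{\hat c}e_i,\zeta^\circ\rangle$ for every maximizer $\hat c$.

Two distinct maximizers would thus give a zero of $\Phi$. Moreover, the derivative vanishes almost everywhere on each level set $\{L^*=x\}$. If $x>0$, this gives $\Phi(\hat c,c)=0$ with $\hat c\ne c$, because $D_c=0$. Both events have probability zero. Letting $J\to\infty$ proves the first two claims.

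As $c'\downarrow c$, we have $2L(c')/\|D_{c'}\|_2=Y+o(1)$, with a deterministic remainder. Here $Y=\sum_id_i(\chi_i^2-1)$ for independent $\chi^2_1$ variables, and $\sum d_i^2=1$. Then $EY=0$, $EY^2=2$ and $|Ee^{i\tau Y}|\le(1+4\tau^2)^{-1/4}$. Therefore
$$E|Y|\ge\frac2\pi\int_0^\infty\frac{1-(1+4\tau^2)^{-1/4}}{\tau^2}d\tau=\frac2\pi\int_0^\infty\frac{dv}{(1+v^2)^{5/4}}\ge\frac2\pi .$$
So $EY_+\ge1/\pi$, and Cauchy–Schwarz gives $P(Y>x)\ge(1/\pi-x)^2/2$ for small $x>0$. The last claim follows. $\square$

**Proof of Theorem 3.2.** Let
$$\theta_v=\theta_0+m^{-1/2}(v_1,v_2,\sqrt{\kappa_0}\,v_3),\qquad h_v=m^{-1/2}v^\top\psi,$$
where $\psi$ is evaluated at $\theta_0$, and where $v_3=0$ if $c<\infty$. Write $A=A_{F_{\theta_0}}$.

*Step 1: the information.* We claim that
$$\tfrac12\|A(h_v)\|_2^2\to v^\top Iv. \tag{A.19}$$
Suppose $c=\infty$. By (A.2), $\|\psi\|\lesssim1$, $\sup|\psi|\lesssim\kappa_0^{-1/2}$ and $\|\psi'\|\lesssim\kappa_0^{-1}$. Also,
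$$0\le m\|h\|^2-\|T(h)\|_2^2=\sum_k(|k|\wedge m)|\hat h_k|^2\le\|h\|\,\|h'\| .$$
So Lemma A.6 gives $\|A(h_v)\|_2=\|v^\top\psi\|+O((m\kappa_0)^{-1/2})$, and (A.19) follows from the continuity of $I$.

Suppose $c<\infty$. Let $\eta$ denote a fixed direction in the $(s,\alpha)$-plane, and let $\sigma=m\kappa$. At a general $\theta$, let $A_\eta$, $A_\sigma$ and $A_{\eta\sigma}$ be the corresponding derivatives of $\Sigma_\theta$, multiplied on both sides by $\Sigma_\theta^{-1/2}$. Put $\omega_\sigma=\log m+|\log\sigma|$, so that $\sup_y\omega\lesssim\omega_\sigma$. As in (A.7),
$$\|A_\eta\|_\infty\lesssim\omega_\sigma,\qquad\|A_\sigma\|_1\lesssim1+\sigma^{\gamma-1},\qquad\|A_{\eta\sigma}\|_1\lesssim(1+\sigma^{\gamma-1})\omega_\sigma. \tag{A.20}$$
We have $\partial_\sigma\operatorname{tr}A_\eta^2=2\operatorname{tr}(A_\eta A_{\eta\sigma}-A_\sigma A_\eta^2)$. Moving $\sigma$ from $m\kappa_0$ to $\sqrt m$ therefore changes $\operatorname{tr}A_\eta^2$ by $O(\sqrt m\log^2m)=o(m)$. This reduces (A.19) to the previous case.

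*Step 2: the quadratic expansion.* By (A.2), $F_{\theta_v}/F_{\theta_0}-1=h_v+e$, where
$$|e|\lesssim m^{-1}\big(\omega^2+|v_3|\kappa_0r^{-2}\big)e^{C\omega/\sqrt m}.$$
Lemma A.2 bounds $\|A(e)\|_2^2+\|A(h_v)\|_4^4$ by $O(1/m)$ if $v_3=0$, and by $O(1/(m\kappa_0))$ if $c=\infty$. Thus $B=A(h_v+e)$ has bounded Hilbert–Schmidt norm and operator norm $o(1)$. Expand
$$\Psi(\theta_v)=\log\det(\mathrm{Id}+B)+\zeta^\top\{(\mathrm{Id}+B)^{-1}-\mathrm{Id}\}\zeta$$
to second order in $B$. Lemma A.4 and (A.19) give
$$\ell(\theta_v)-\ell(\theta_0)=v^\top S_m-\tfrac12v^\top Iv+o_P(1), \tag{A.21}$$
where $v^\top S_m=\frac12\{\zeta^\top A(h_v)\zeta-\operatorname{tr}A(h_v)\}$. Since $\operatorname{tr}A(h_v)^k\to0$ for $k\ge3$, Lemma A.4 shows that $v^\top S_m\to\mathcal N(0,v^\top Iv)$.

By Proposition A.5, (A.21) is locally uniform in $v$. The same proposition shows that all maximizers of $\ell$, whether unrestricted or subject to $\kappa=\kappa_0$, have $t=O_P(1)$. When $c=\infty$, maximizing (A.21) with and without the constraint $v_3=0$ proves (i) and (ii). Here we use $\sqrt{m/\kappa_0}\,b\sim\sqrt{n/\lambda_n}$.

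*Step 3: separation of the parameters when $c<\infty$.* With $\zeta_\theta=\Sigma_\theta^{-1/2}Z$,
$$\partial_\eta\partial_\sigma\Psi=\operatorname{tr}(A_{\eta\sigma}-A_\eta A_\sigma)+\zeta_\theta^\top(2A_\eta A_\sigma-A_{\eta\sigma})\zeta_\theta .$$
On bounded sets of $t$, the covariance of $\zeta_\theta$ has bounded norm. So (A.20) gives $E|\partial_\eta\partial_\sigma\Psi|\lesssim(1+\sigma^{\gamma-1})\omega_\sigma$. Integrate over a bounded interval in $\sigma$ and a segment of length $O(m^{-1/2})$ in $(s,\alpha)$. This gives
$$\Psi(s,\alpha',\kappa')=\Psi(s,\alpha',\kappa_0)+\Psi(s_0,\alpha_n,\kappa')+O_P(m^{-1/2}\log m).$$
By tightness, the remainder is $o_P(1)$ uniformly on bounded sets of $t$.

For $m\kappa'$ in a bounded set, $\Psi(s_0,\alpha_n,\kappa')$ is uniformly $O_P(1)$. So (A.11) confines the maximizers of $\ell$ over $(s,\alpha')$ to $t=O_P(1)$, uniformly in such $\kappa'$. Hence, locally uniformly in $c'$,
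$$\bar\ell(c'/n)-\bar\ell(\lambda_n)=\ell(s_0,\alpha_n,bc'/n)-\ell(\theta_0)+o_P(1).$$
Part (iii) now follows from Lemmas A.7 and A.8, the tightness of $n\hat\lambda_b$, and the argmax theorem. Part (i) follows from the separation and (A.21), because $I(\alpha,0)$ is block diagonal. $\square$

### A.3 Hypothesis testing

**Proof of Theorem 3.3.** (i) Every sequence of processes has a subsequence satisfying the assumptions of Theorem 3.2. So it suffices to treat such sequences. Let $\Lambda_\infty$ be the limit of $\Lambda(\lambda_n)$, which is $\chi_1^2$ or $2\max L$. By Lemma A.8, it has no positive atom, and $P(\Lambda_\infty=0)<1-\epsilon$. Hence
$$\mathcal Z=\{z:P(\Lambda_\infty\le z)=1-\epsilon\}$$
is a nonempty compact interval in $(0,\infty)$.

For any $\alpha_n'\to\alpha$, apply Theorem 3.2 in setting (I) to $\mathcal N(0,\Sigma_{(0,\alpha_n',b\lambda_n)})$. The limit is the same $\Lambda_\infty$, so the distance from $z(\alpha_n',b\lambda_n)$ to $\mathcal Z$ tends to zero. Since $\hat\alpha_b\to\alpha$ in probability, the same holds in probability for $z(\hat\alpha_b,b\lambda_n)$. Therefore $P(\lambda_n\in\mathcal C)\to1-\epsilon$.

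The same subsequence argument shows that, for large $m$, $z(\alpha',\kappa)$ is bounded uniformly over $\kappa\in[0,1]$ and $\alpha'$ near $\alpha$. If $\lambda'\in\mathcal C$, then
$$\min_{s,\alpha'}\Psi(s,\alpha',b\lambda')\le\Lambda(\lambda')\le z(\hat\alpha_b,b\lambda').$$
By (A.11), $\sup_{\lambda'\in\mathcal C}|\sqrt{n\lambda'}-\sqrt{n\lambda_n}|=O_P(1)$. This gives the size of $\mathcal C$ and the consistency of the test.

(ii) For $b=1$, we have $m'=n$ in the proof of Lemma A.7. Up to a factor depending only on $(s,\alpha,n)$, the vector $Z$ has the law of the continuous record under $Q_{\alpha,n\lambda}$, evaluated at fixed splines. By the first paragraph of that proof, these evaluations are the same functions of the record under $Q_{\alpha,0}$ and $Q_{\alpha,n\lambda}$. The Neyman–Pearson lemma gives the bound. Equivalence of the two laws gives $\pi_\epsilon<1$. The Hilbert–Schmidt continuity of $D_{c'}$ makes $c\mapsto Q_{\alpha,c}$ continuous in total variation, which gives the remaining claims.

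(iii) By Theorem 3.2(iii), the statistic converges to $\log(dQ_{\alpha,\bar c}/dQ_{\alpha,0})$. The limit is taken under $Q_{\alpha,0}$ when $\lambda=0$, and under $Q_{\alpha,\bar c}$ when $n\lambda\to\bar c$. It is a nonconstant Gaussian quadratic form, so its law has no atoms. As in (i), the estimated critical value approaches the set of its null $(1-\epsilon)$-quantiles. That set has probability zero under the null, and by equivalence also under the alternative. The rejection probabilities therefore converge to those of the Neyman–Pearson test, which are $\epsilon$ and $\pi_\epsilon(\alpha,\bar c)$. $\square$
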